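\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Torsion group actions on tree-like continua]{Torsion group actions on tree-like continua without invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a free Burnside group of finite rank at least $3$ and odd exponent at least $665$. We construct an action of $\Gamma$ on a tree-like continuum which preserves no Borel probability measure. This has two consequences:

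(1) A finitely generated torsion group may act on a tree-like continuum without fixed points, and even without finite orbits, although every finite group has a fixed point.

(2) The Ghys--Margulis alternative, which holds for the circle and for dendrites, fails for tree-like continua.

The same construction gives actions without invariant measures for the principal congruence subgroups of level at least $3$ in ${\rm SL}_d(\mathbb Z)$, $d\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Bing asked whether every tree-like continuum has the fixed point property (see \cite{Bi}). Bellamy \cite{Be} gave a counterexample, Fugate--Mohler \cite{FMo} turned it into a homeomorphism without fixed points, and Minc \cite{Mi} found a homeomorphism without periodic points. These homeomorphisms necessarily have infinite order. Indeed, Fugate--McLean \cite{FMc} proved that the fixed point set of a compact group of homeomorphisms of a tree-like continuum is a nonempty continuum. By compactness, every locally finite group then has a fixed point as well.
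\medskip

Much more is known for dendrites, which are the locally connected tree-like continua. Confirming a conjecture of Ghys, Margulis \cite{Ma} proved that a group acting on the circle either preserves a probability measure or contains a nonabelian free subgroup. For dendrites this alternative was established by Shi \cite{Sh} for minimal actions and by Duchesne--Monod \cite{DM} in general. Duchesne--Monod deduced that a torsion group acting on a dendrite has a fixed point, and Vejnar \cite{Ve} proved the same for all uniquely arcwise connected continua. It is also shown in \cite{DM} that a lattice in a simple algebraic group of higher rank has an orbit of at most two points on any dendrite. As discussed there, such rigidity is lost on curves with many loops, like the Menger curve.
\medskip

The theorems of Fugate--McLean and Vejnar lead to the following question: must a torsion group acting on a tree-like continuum have a fixed point? More modestly, must it preserve a probability measure, as the Ghys--Margulis alternative would predict? To our knowledge both questions have been open. We answer them in the negative. Write $B(m,n)$ for the free Burnside group of rank $m$ and exponent $n$.

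\begin{thm}\label{main1}
Let $m\geq 3$ and let $n\geq 665$ be odd. Then $B(m,n)$ acts by homeomorphisms on a tree-like continuum with no invariant Borel probability measure. In particular, the action has no finite orbit.
\end{thm}

The method also shows that the rigidity of higher rank lattices on dendrites does not pass to tree-like continua, even at the level of measures.

\begin{thm}\label{main2}
Let $d\geq 3$ and $\ell\geq 3$. Then the principal congruence subgroup of level $\ell$ in ${\rm SL}_d(\mathbb Z)$ acts by homeomorphisms on a tree-like continuum with no invariant Borel probability measure.
\end{thm}

Our continua are inverse limits of finite trees, and do not use Bellamy's example. We start from a product of stars indexed by a $\Gamma$-set $\Omega$, in which only one coordinate may move at a time. A $\Gamma$-invariant total order on $\Omega$ would tell us in which order to move the coordinates, and so would give an equivariant system of paths. No such order exists for the groups above. In Section 3 we replace it by a sequence of corrections, in the manner of Moore's proof that simplicial groups satisfy Kan's extension condition (see \cite[Theorem 17.1]{May}). The main point, proved in Section 4, is that the corrected paths stay bounded when they are observed through any fixed finite set of coordinates. Section 5 combines this with Adian's theorems on free Burnside groups.
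\medskip

A {\it continuum} is a nonempty compact connected metric space. It is {\it tree-like} if for every $\varepsilon>0$ it admits a continuous map to a finite tree whose fibers have diameter less than $\varepsilon$. For the basic properties of continua and inverse limits we refer to \cite{Na}.

\section{General facts about marked graphs}

Graphs carry the path metric in which every edge has length $1$. A continuous map between graphs is {\it simplicial} if it sends vertices to vertices, and sends each edge either isometrically onto an edge or to a vertex. Such a map is $1$-Lipschitz. Paths are composed from left to right, and the {\it class} of a path is its homotopy class relative to the end points.
\medskip

Let a countable group $\Gamma$ act on two nonempty countable sets $\Omega$ and $R$. By a {\it partition} we mean a partition $\cP$ of $R$ into finitely many nonempty sets, called cells. Let $S_\cP$ be the star which has one vertex for each cell of $\cP$, called a {\it tip}, and one further vertex joined by an edge to each tip. For a finite set $F\subset\Omega$, put
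\[
G_{F,\cP}=\{z\in (S_\cP)^F:\ \text{at most one coordinate of $z$ is not a tip}\}.
\]
This is a finite connected graph. Its edges are obtained by letting one coordinate run along an edge of $S_\cP$ while the others rest at tips. It is a point if $F=\emptyset$, and it is $S_\cP$ if $|F|=1$. A {\it corner} of $G_{F,\cP}$ is a point all of whose coordinates are tips. For $r\in R$, let $\bar r$ be the corner all of whose coordinates are the cell containing $r$. We omit $\cP$ from the notation when it is fixed.
\medskip

We will use four kinds of simplicial maps.
\begin{itemize}
\item[(M1)] For $E\subset F$, the map $p_E:G_F\to G_E$ forgets the coordinates outside $E$.
\item[(M2)] If $\cQ$ refines $\cP$, the map $q:G_{F,\cQ}\to G_{F,\cP}$ is induced in each coordinate by sending a cell of $\cQ$ to the cell of $\cP$ containing it.
\item[(M3)] An element $\gamma\in\Gamma$ induces an isomorphism $S_\cP\to S_{\gamma\cP}$, and so an isomorphism $\gamma:G_{F,\cP}\to G_{\gamma F,\gamma\cP}$ with $(\gamma z)_{\gamma u}=\gamma(z_u)$.
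\item[(M4)] For $E\subset F$ and a corner $x$ of $G_F$, the map $i_{E,x}:G_E\to G_F$ fills in the coordinates outside $E$ with those of $x$.
\end{itemize}
Comparing coordinates, we see that for any $D,E\subset F$,
\begin{equation}\label{commute}
p_D\circ i_{E,x}=i_{D\cap E,\,p_D(x)}\circ p_{D\cap E}.
\end{equation}

\begin{defn}
A {\it marking} of $G=G_{F,\cP}$ assigns to each $r,s\in R$ a class $w(r,s)$ of paths from $\bar r$ to $\bar s$, in such a way that $w(r,s)w(s,t)=w(r,t)$. Let $G,G'$ have markings $w,w'$, and let $f:G\to G'$ be of type (M1), (M2) or (M3). Let $\varphi:R\to R$ be the identity in the first two cases and be $\gamma$ in the third. We say that $f$ {\it preserves the markings} if $f(w(r,s))=w'(\varphi r,\varphi s)$ for all $r,s\in R$.
\end{defn}

Suppose that $G$ is marked. Its universal cover $\wt G$ is a locally finite tree. Fix $r_0\in R$ and a vertex $\lambda(r_0)$ of $\wt G$ over $\bar r_0$. For $r\in R$, let $\lambda(r)$ be the end point of the lift of $w(r_0,r)$ starting at $\lambda(r_0)$. Then, for all $r,s\in R$, the geodesic from $\lambda(r)$ to $\lambda(s)$ projects to a path in the class $w(r,s)$.

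\begin{lem}\label{lift}
A map $f:G\to G'$ which preserves the markings has a unique lift $\wt f:\wt G\to\wt G'$ with $\wt f(\lambda(r))=\lambda'(\varphi r)$ for all $r\in R$. This lift is simplicial. If two compositions of such maps coincide and induce the same map of $R$, then the compositions of their lifts coincide.
\end{lem}

\begin{proof}
There is a unique lift sending $\lambda(r_0)$ to $\lambda'(\varphi r_0)$, and it is simplicial because $f$ is. It sends the lift of $w(r_0,r)$ starting at $\lambda(r_0)$ to the lift of $w'(\varphi r_0,\varphi r)$ starting at $\lambda'(\varphi r_0)$. So it sends $\lambda(r)$ to $\lambda'(\varphi r)$. The last assertion holds because two lifts of the same map which agree at $\lambda(r_0)$ are equal.
\end{proof}

\section{Equivariant markings and coordinate projections}

For $F\subset\Omega$, write $\Gamma_F=\{\gamma\in\Gamma:\gamma F=F\}$. In this section and the next we assume the following condition.
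\begin{itemize}
\item[(A1)] For every finite $F\subset\Omega$ with $|F|\geq2$, there is a point $b\in R$ fixed by $\Gamma_F$ such that each element of $\Gamma_F$ which fixes a point of $R\setminus\{b\}$ fixes $F$ pointwise.
\end{itemize}

Choose such a point for one set in each $\Gamma$-orbit, and translate it. This gives points $b_F\in R$ as in (A1) with $b_{\gamma F}=\gamma b_F$. Next consider the pairs $(F,r)$ with $|F|\geq 2$ and $r\in R\setminus\{b_F\}$. For one pair in each $\Gamma$-orbit, choose a list
\[
E_1,\ E_2,\ \cdots,\ E_N\qquad (N=2^{|F|}-2)
\]
of the nonempty proper subsets of $F$, in order of nondecreasing cardinality. Assign to $(\gamma F,\gamma r)$ the list $\gamma E_1,\cdots,\gamma E_N$. This is well defined, since the stabilizer of $(F,r)$ fixes $F$ pointwise. None of these choices involves a partition.

\begin{prop}\label{marking}
The graphs $G_{F,\cP}$ admit markings $w_{F,\cP}$ which are preserved by all maps of types {\rm (M1)}, {\rm (M2)} and {\rm (M3)}.
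\end{prop}

\begin{proof}
We use induction on $|F|$. If $|F|\leq1$, then $G_F$ is a tree. So it has exactly one marking, and there is nothing to check. Let $|F|\geq2$, and suppose that markings with the required properties have been defined for all smaller sets. Fix $\cP$ and put $b=b_F$.

Let $r\in R\setminus\{b\}$, and let $E_1,\cdots,E_N$ be the list assigned to $(F,r)$. We define classes $a_0,\cdots,a_N$ of paths in $G_F$, where $a_j$ goes from $\bar b$ to a corner $x_j$. Let $a_0$ be constant. Given $a_{j-1}$, set
\begin{equation}\label{recursion}
c_j=p_{E_j}(a_{j-1})^{-1}\,w_{E_j}(b,r),\qquad a_j=a_{j-1}\cdot i_{E_j,x_{j-1}}(c_j).
\end{equation}
Here $c_j$ is a class of paths in $G_{E_j}$ from $p_{E_j}(x_{j-1})$ to $\bar r$. So $x_j$ is obtained from $x_{j-1}$ by replacing the coordinates in $E_j$ with the cell of $r$. All the singletons of $F$ occur in the list, whence $x_N=\bar r$.

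\medskip
{\bf Claim.} We have
\begin{equation}\label{correct}
p_{E_k}(a_j)=w_{E_k}(b,r)\qquad\text{for } 1\leq k\leq j\leq N.
\end{equation}

We argue by induction on $j$. For $k=j$ the equality follows from \eqref{recursion}, since $p_{E_j}\circ i_{E_j,x_{j-1}}$ is the identity. Let $k<j$ and put $C=E_k\cap E_j$. As $E_k\neq E_j$ and $|E_k|\leq|E_j|$, the set $C$ is a proper subset of $E_j$. So $C$ is empty or precedes $E_j$ in the list, and in both cases $p_C(a_{j-1})=w_C(b,r)$. Since $|E_j|<|F|$, we also have $p_C(w_{E_j}(b,r))=w_C(b,r)$. Thus $p_C(c_j)$ is the class of a constant path. By \eqref{commute}, so is $p_{E_k}(i_{E_j,x_{j-1}}(c_j))$. Therefore $p_{E_k}(a_j)=p_{E_k}(a_{j-1})=w_{E_k}(b,r)$, and the Claim is proved.

\medskip
Write $a(r)=a_N$, let $a(b)$ be the constant class at $\bar b$, and define
\[
w_F(r,s)=a(r)^{-1}a(s)\qquad (r,s\in R).
\]
This is a marking of $G_F$. Let $E$ be a proper subset of $F$. By the Claim, $p_E(a(r))=w_E(b,r)$ for all $r\in R$; the cases $r=b$ and $E=\emptyset$ are trivial. Hence
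\[
p_E(w_F(r,s))=w_E(b,r)^{-1}w_E(b,s)=w_E(r,s).
\]
So the maps (M1) preserve the markings.

A map $q$ of type (M2) commutes with the projections $p_E$, and $q\circ i_{E,x}=i_{E,q(x)}\circ q$. It preserves the markings $w_{E_j}$ by the induction hypothesis. Since $b_F$ and the lists do not depend on the partition, \eqref{recursion} shows that $q$ sends each $a_j$ to the corresponding class for the coarser partition. So $q$ preserves $w_F$.

Finally, $\gamma\circ p_E=p_{\gamma E}\circ\gamma$ and $\gamma\circ i_{E,x}=i_{\gamma E,\gamma x}\circ\gamma$ for $\gamma\in\Gamma$. The points $b_F$ and the lists were chosen equivariantly. So, again by \eqref{recursion} and the induction hypothesis, $\gamma$ sends the classes $a_j$ defined for $(F,\cP,r)$ to those defined for $(\gamma F,\gamma\cP,\gamma r)$. Thus the maps (M3) preserve the markings.
\end{proof}

\section{Existence of compatible finite subtrees}

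From now on the graphs carry the markings constructed in Proposition \ref{marking}. By Lemma \ref{lift}, their universal covers form an inverse system of trees on which $\Gamma$ acts. These trees are infinite in general, and we need to cut them down to finite ones in a compatible way.
\medskip

Put $\rho_0=\rho_1=1$ and $\rho_k=2^{k+2}\rho_{k-1}$ for $k\geq2$. Fix a partition $\cP$. For a finite set $F\subset\Omega$, define
\begin{align*}
\Lambda_F&=\{\lambda_F(r):r\in R\}\subset\wt G_F,\\
L_F&=\{t\in\wt G_F:\ {\rm dist}(t,\Lambda_F)\leq\rho_{|F|}\},\\
K_F&=\{t\in\wt G_F:\ \wt p_D(t)\in L_D\ \text{for all } D\subset F\}.
\end{align*}
The case $D=F$ is included, so $K_F\subset L_F$. The radii are integers and the maps $\wt p_D$ are simplicial. Hence $L_F$ and $K_F$ are subgraphs of $\wt G_F$. Moreover, $\Lambda_F\subset K_F$, and $\wt p_D(K_F)\subset K_D$ for $D\subset F$.

\begin{prop}\label{bounded}
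For every finite $F\subset\Omega$, we have $\diam\Lambda_F\leq2\rho_{|F|}$, and $\Lambda_F$ is contained in a single component $T_F$ of $K_F$.
\end{prop}

\begin{proof}
We use induction on $|F|$. If $|F|\leq1$, then $K_F=L_F=\wt G_F$ is a point or a star, and the assertions are clear. Let $|F|\geq2$. By the induction hypothesis, for every proper subset $E$ of $F$ the set $T_E$ is a subtree of $\wt G_E$, and
\begin{equation}\label{IH}
\diam T_E\leq4\rho_{|E|},\qquad \wt p_C(T_E)\subset T_C\quad\text{for } C\subset E.
\end{equation}

Put $b=b_F$ and fix $r\in R\setminus\{b\}$. It suffices to show that $\lambda_F(b)$ and $\lambda_F(r)$ are joined by a path in $K_F$ and are at distance at most $\rho_{|F|}$. We keep the notation $E_j,a_j,c_j,x_j$ of the previous proof. Let $t_j$ be the end point of the lift of $a_j$ starting at $\lambda_F(b)$. Thus $t_0=\lambda_F(b)$ and $t_N=\lambda_F(r)$. For $D\subset F$, write $t_j^D=\wt p_D(t_j)$.

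Let $\beta_j$ be the geodesic in $\wt G_{E_j}$ from $t_{j-1}^{E_j}$ to $\lambda_{E_j}(r)$. It projects to a path in the class $c_j$. Apply $i_{E_j,x_{j-1}}$ to this path, and let $\alpha_j$ be the lift of the result starting at $t_{j-1}$. By \eqref{recursion}, $\alpha_j$ ends at $t_j$.

Let $D\subset F$ and $C=D\cap E_j$. Let $\sigma:\wt G_C\to\wt G_D$ be the lift of $i_{C,\,p_D(x_{j-1})}$ which sends $t_{j-1}^C$ to $t_{j-1}^D$. By \eqref{commute} and the uniqueness of path lifting,
\begin{equation}\label{shadow}
\wt p_D\circ\alpha_j=\sigma\circ\wt p_C\circ\beta_j .
\end{equation}
The map $\sigma$ is $1$-Lipschitz, and it is the identity when $D\subset E_j$.

\medskip
{\bf Claim.} For each $j$, the path $\beta_j$ lies in $T_{E_j}$ and the path $\alpha_j$ lies in $K_F$.
\medskip

Suppose that this holds for all indices less than $j$. Then $t_0$ is joined to $t_{j-1}$ in $K_F$. Projecting to $\wt G_{E_j}$, we find that $t_{j-1}^{E_j}\in T_{E_j}$. The subtree $T_{E_j}$ also contains $\lambda_{E_j}(r)$, so it contains $\beta_j$. It remains to show that $\wt p_D\circ\alpha_j$ lies in $L_D$ for every $D\subset F$. This is automatic if $|D|\leq1$. So let $k=|D|\geq2$. There are two cases.

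\medskip
{\bf Case 1.} $D\subset E_j$. By \eqref{shadow} and \eqref{IH}, the path $\wt p_D\circ\alpha_j=\wt p_D\circ\beta_j$ lies in $T_D\subset L_D$.

\medskip
{\bf Case 2.} $D\not\subset E_j$. Then $C=D\cap E_j$ has fewer than $k$ elements, and $\wt p_C\circ\beta_j$ lies in $T_C$. By \eqref{shadow} and \eqref{IH}, the path $\wt p_D\circ\alpha_j$ stays within distance $4\rho_{k-1}$ of its initial point $t_{j-1}^D$. To locate this point, we compare $t_{l-1}^D$ with $t_l^D$ for $1\leq l<j$.
\begin{itemize}
\item[(a)] Suppose that $E_l\not\subset D$. Then $C'=D\cap E_l$ is a proper subset of $E_l$, so it is empty or precedes $E_l$ in the list. By \eqref{correct}, $t_{l-1}^{C'}=\lambda_{C'}(r)$. Hence $\wt p_{C'}\circ\beta_l$ is a closed path, and \eqref{shadow} gives $t_l^D=t_{l-1}^D$.
\item[(b)] Suppose that $E_l=D$. Then $t_l^D=\lambda_D(r)\in\Lambda_D$ by \eqref{correct}.
\item[(c)] Suppose that $E_l$ is a proper subset of $D$. Since $\beta_l$ lies in $T_{E_l}$, \eqref{shadow} and \eqref{IH} give ${\rm dist}(t_{l-1}^D,t_l^D)\leq4\rho_{k-1}$.
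\end{itemize}
We have $t_0^D\in\Lambda_D$, and (c) occurs for at most $2^k-2$ values of $l$, however large $F$ is. Therefore every point of $\wt p_D\circ\alpha_j$ is at distance at most
\[
(2^k-2)\cdot4\rho_{k-1}+4\rho_{k-1}\leq\rho_k
\]
from $\Lambda_D$. This proves the Claim.

\medskip
By the Claim, $\alpha_1\cdots\alpha_N$ joins $\lambda_F(b)$ to $\lambda_F(r)$ in $K_F$. For $D=F$, the estimate in (c) applies to every $l\leq N$. So ${\rm dist}(t_0,t_N)\leq 4N\rho_{|F|-1}\leq\rho_{|F|}$.
\end{proof}

We now restore the partition to the notation.

\begin{lem}\label{system}
Each $T_{F,\cP}$ is a finite tree. For $E\subset F$, for $\cQ$ refining $\cP$, and for $\gamma\in\Gamma$, we have
\[
\wt p_E(T_{F,\cP})\subset T_{E,\cP},\qquad \wt q(T_{F,\cQ})\subset T_{F,\cP},\qquad \wt\gamma(T_{F,\cP})=T_{\gamma F,\gamma\cP}.
\]
\end{lem}

\begin{proof}
By Proposition \ref{bounded}, $T_{F,\cP}$ is a bounded subtree of a locally finite tree, so it is finite. The maps $\wt q$ and $\wt\gamma$ are $1$-Lipschitz and respect the sets $\Lambda$. They therefore respect the sets $L$, as the radii depend only on cardinalities. By Lemma \ref{lift} they are compatible with the maps $\wt p_D$, so they respect the sets $K$. We have already noted that $\wt p_E$ respects the sets $\Lambda$ and $K$. Thus each of the three maps sends the component of $K$ containing $\Lambda$ into the corresponding component in its target. The last equality follows by also considering $\gamma^{-1}$.
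\end{proof}

\section{Proof of the main theorems}

Both theorems follow from the next criterion. A {\it mean} on an algebra of sets is a finitely additive probability measure on it, and a mean on $R$ is a mean on the algebra of all subsets of $R$.

\begin{thm}\label{criterion}
Let a countable group $\Gamma$ act on nonempty countable sets $\Omega$ and $R$. Suppose that {\rm (A1)} holds, and that
\begin{itemize}
\item[(A2)] $\Omega$ is infinite and $\Gamma$ acts transitively on it;
\item[(A3)] the stabilizer $H$ of a point $o\in\Omega$ preserves no mean on $R$.
\end{itemize}
Then $\Gamma$ acts by homeomorphisms on a tree-like continuum with no invariant Borel probability measure.
\end{thm}

\begin{proof}
{\bf Claim.} There is a countable $\Gamma$-invariant algebra $\cB$ of subsets of $R$ which carries no $H$-invariant mean.
\medskip

The countable $\Gamma$-invariant algebras form a directed set under inclusion, and every subset of $R$ belongs to one of them. Suppose that each of them carries an $H$-invariant mean. Extend each of these means arbitrarily to a $[0,1]$-valued function on all subsets of $R$. By Tychonoff's theorem the resulting net has a cluster point. This cluster point is an $H$-invariant mean on $R$, contrary to (A3). So the Claim holds.

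\medskip
Let $I$ be the set of pairs $(F,\cP)$, where $F\subset\Omega$ is finite and $\cP$ is a partition with cells in $\cB$. Order $I$ by inclusion in the first entry and refinement in the second. Then $I$ is a countable directed set on which $\Gamma$ acts. By Lemmas \ref{lift} and \ref{system}, the finite trees $T_i$ $(i\in I)$, with the compositions of the maps $\wt p_E$ and $\wt q$, form an inverse system. Let
\[
X=\varprojlim_{i\in I}T_i .
\]
Since $I$ has a cofinal sequence, $X$ is the inverse limit of a sequence of nonempty finite trees. So it is a tree-like continuum. By the same lemmas, the formula $(\gamma x)_{\gamma i}=\wt\gamma(x_i)$ defines an action of $\Gamma$ on $X$ by homeomorphisms.

For $u\in\Omega$, we have $T_{\{u\},\cP}=S_\cP$. Write $x_{u,\cP}\in S_\cP$ for the corresponding coordinate of $x\in X$, and set
\[
U_u=\{x\in X:\ x_{u,\cP}\ \text{is not a tip}\}.
\]
This open set does not depend on $\cP$, because a point of $S_\cQ$ is a tip if and only if its image under $q$ is a tip. Clearly $\gamma U_u=U_{\gamma u}$. If $u\neq v$, then $x_{u,\cP}$ and $x_{v,\cP}$ are the two coordinates of a point of $G_{\{u,v\},\cP}$, so at least one of them is a tip. Hence the sets $U_u$ are pairwise disjoint.

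Suppose that $\mu$ is a $\Gamma$-invariant Borel probability measure on $X$. By (A2), the set $U_o$ has infinitely many disjoint translates, so $\mu(U_o)=0$. For $A\in\cB$, choose a partition $\cP$ with cells in $\cB$ such that $A$ is a union of cells, and put
\[
Z_A=\{x\in X\setminus U_o:\ \text{the cell $x_{o,\cP}$ is contained in $A$}\}.
\]
This closed set does not depend on the choice of $\cP$. The map $A\mapsto Z_A$ preserves finite disjoint unions, $Z_R=X\setminus U_o$, and $Z_{hA}=hZ_A$ for $h\in H$. Thus $A\mapsto\mu(Z_A)$ is an $H$-invariant mean on $\cB$. This contradicts the Claim.
\end{proof}

We need the following theorems of Adian. For (1) and (2), see \cite[Chapters VI and VII]{Ad1}; for (3), see \cite{Ad2}.

\begin{lem}\label{Adian}
Let $m\geq2$ and let $n\geq665$ be odd. Then
\begin{itemize}
\item[(1)] the centralizer $C(y)$ of every nontrivial $y\in B(m,n)$ is cyclic, and hence finite;
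\item[(2)] every finite subgroup of $B(m,n)$ is cyclic;
\item[(3)] $B(m,n)$ is not amenable.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\Gamma=B(m,n)$, and let $H$ be generated by the first two free generators. Killing the other generators gives a retraction $\pi:\Gamma\to H$. So $H$ is isomorphic to $B(2,n)$, and $H\neq\Gamma$. Let $\Omega=\Gamma/H$. Let $R$ be the set of maximal finite subgroups of $\Gamma$, with the action by conjugation. We check the conditions of Theorem \ref{criterion}.

\medskip
{\bf Claim 1.} If $g\in\Gamma\setminus H$, then $H\cap g^{-1}Hg$ is finite.
\medskip

If $h$ and $ghg^{-1}$ both lie in $H$, then $ghg^{-1}=\pi(ghg^{-1})=\pi(g)h\pi(g)^{-1}$. So $h$ commutes with the nontrivial element $\pi(g)^{-1}g$. Now Lemma \ref{Adian} (1) applies.

\medskip
{\bf Claim 2.} The stabilizer of $M\in R$ is $M$, and each nontrivial $y\in\Gamma$ fixes exactly one point of $R$, namely $C(y)$.
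\medskip

If $y$ normalizes $M$, then $\langle y\rangle M$ is a finite group, so $y\in M$ by maximality. By Lemma \ref{Adian} (2), every finite subgroup containing $y$ lies in the finite group $C(y)$. Hence $C(y)$ is the only member of $R$ containing $y$. This proves Claim 2.

\medskip
Let $F\subset\Omega$ be finite with $|F|\geq2$. By Claim 1 the pointwise stabilizer of $F$ is finite, and hence so is $\Gamma_F$. If $\Gamma_F$ is trivial, any $b\in R$ satisfies (A1). Otherwise $\Gamma_F$ is cyclic with a nontrivial generator $y$. By Claim 2 it fixes $b=C(y)$, and none of its nontrivial elements fixes another point of $R$. So (A1) holds.

The group $H$ is infinite and proper, so Claim 1 shows that it has infinite index. This is (A2).

For (A3), choose representatives $M_i$ of the $H$-orbits in $R$. Their stabilizers $H\cap M_i$ in $H$ are finite. Given a bounded function $f$ on $H$, let $\hat f$ be the function on $R$ whose value at $hM_ih^{-1}$ is the average of $f$ over $h(H\cap M_i)$. The map $f\mapsto\hat f$ is linear, positive, unital and $H$-equivariant. So an $H$-invariant mean on $R$ would make $H$ amenable, contrary to Lemma \ref{Adian} (3).
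\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Gamma$ be the kernel of ${\rm SL}_d(\mathbb Z)\to{\rm SL}_d(\mathbb Z/\ell\mathbb Z)$. Let $o$ be the line in $\mathbb R^d$ spanned by the first basis vector $e_1$, and let $\Omega=\Gamma o$. Then (A2) holds. Let $R$ be the set of ordered pairs of distinct elements of $\Omega$.

Let $F\subset\Omega$ be finite with $|F|\geq2$, let $W$ be the span of the lines in $F$, and let $\gamma\in\Gamma_F$. Then $\gamma$ permutes the finitely many primitive integer vectors on these lines, so it has finite order on the lattice $W\cap\mathbb Z^d$. It is congruent to the identity modulo $\ell$ on this lattice, because $W\cap\ell\mathbb Z^d=\ell(W\cap\mathbb Z^d)$. By Minkowski's lemma, an integer matrix of finite order which is congruent to the identity modulo $\ell\geq3$ is the identity. Hence $\Gamma_F$ fixes $F$ pointwise, and (A1) holds with $b$ any pair of distinct elements of $F$.

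Let $H$ be the stabilizer of $o$. Given $(v,v')\in R$, take the first of $v,v'$ which differs from $o$, and project it to $\mathbb R^d/o$. This defines an $H$-equivariant map $R\to\mathbb P(\mathbb R^d/o)$. By the Riesz representation theorem, an $H$-invariant mean on $R$ would give an $H$-invariant Borel probability measure $\nu$ on $\mathbb P(\mathbb R^d/o)$. Use the homogeneous coordinates $[z_2:\cdots:z_d]$. For each $j\in\{2,\cdots,d\}$, choose $i\in\{2,\cdots,d\}$ with $i\neq j$. The transvection $z\mapsto z+\ell z_je_i$ lies in $H$. Under its iterates, every point with $z_j\neq0$ converges to $[e_i]$, and so is not recurrent. By the Poincar\'e recurrence theorem, $\nu(\{z_j=0\})=1$ for every $j$. These sets have empty intersection, which is a contradiction. So (A3) holds, and Theorem \ref{criterion} applies.
\end{proof}

\begin{rem}
Some restriction on the finite subgroups is unavoidable. Suppose that $\Gamma$ acts on a tree-like continuum $X$ and is generated by elements of finite order, any two of which generate a finite group. By \cite{FMc}, the fixed point sets of the generators are pairwise intersecting subcontinua of $X$. Under any map from $X$ to a finite tree, the images of finitely many of them have a common point, by Helly's theorem for trees. Letting the fibers shrink and using compactness, we see that $\Gamma$ has a fixed point. In particular, this holds for every torsion group generated by involutions.

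We do not know whether the continua in Theorems \ref{main1} and \ref{main2} can be chosen to be arc-like or planar.
\end{rem}

\end{document}
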